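# CONSTITUENT QUARK STRUCTURE AND A BOUND ON THE INHERENT PARTONS FROM $F_2^p$ DATA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an inequality obeyed by the structure function of a constituent quark, and by that of any hadron evolved with the leading-order QCD kernels from a non-negative input. It bounds the length of the evolution by the $x$ dependence of the scaling violations at a single $Q^2$. It holds for every wave function, starting scale and running coupling, and for any thresholds of up to four flavors. Combined with the valence momentum, it gives a lower bound on the momentum of the *inherent* partons, those present in addition to the constituent quarks. For every soft input the optimum of this bound over $x$ is the exact value. Published H1 and NMC fits of $F_2^p$ put the inherent momentum at about one quarter or more, and they conflict with current valence-only models.

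**PACS Numbers: 13.60.Hb, 12.38.Bx, 12.39.-x**

The proton has two familiar descriptions: (i) at low resolution it is a bound state of three Constituent Quarks (CQ); (ii) in Deep Inelastic Scattering (DIS) it is a collection of many quarks, antiquarks and gluons. The simplest link between them takes a CQ to be pointlike at a scale $Q_0^2$ and lets QCD radiation build up its structure. Partons already present at $Q_0^2$ in addition to the CQ's will be called *inherent*. How much momentum must they carry?

The picture goes back to Altarelli *et al.* and to Hwa [1], and the radiative generation of partons to Ref. [2]. Arash and Khorramian [3] computed the leading-order structure of a CQ and folded it with one choice of CQ distribution. They found that $F_2^p$ needs an extra component, which they named inherent and added at each $Q^2$. They later reached the same conclusion at the next order [4]. The Dortmund fits also need gluons and sea in the input [5].

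The most complete test is that of Diehl and Stienemeier [6]. They evolved moments of fitted parton sets backward, up to NNLO, and found no scale at which the gluons or antiquarks vanish. That test relies on the fits and on a perturbative coupling. Valence-only inputs remain in use in the "all-orders evolution" scheme [7], which keeps the leading-order kernels, uses an effective charge, and allows that the fits may underestimate the valence momentum.

Our goal is a test that needs no fitted parton distribution and no knowledge of the coupling below the scale of the measurement. It takes the form of an inequality, Eq. (6) below, which to our knowledge is new. Its prototypes are Steutel's equation for infinitely divisible laws and the Li–Yau inequalities for positive solutions of diffusion equations [8]. A different positivity bound, on the speed of the evolution rather than its length, is derived in Ref. [9].

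Let $\alpha(\mu^2)>0$ be any coupling, and define the evolution length

$$\tau=\int_{Q_0^2}^{Q^2}\frac{\alpha(\mu^2)}{2\pi}\frac{d\mu^2}{\mu^2}. \tag{1}$$

A dot denotes the derivative with respect to the running length $t\in[0,\tau]$. All distributions are momentum densities ($x$ times the number density), regarded as functions of $Y=\ln(1/x)$ and vanishing for $Y<0$. We use the same letter for a function and its moments,

$$f(\omega)=\int_0^\infty e^{-\omega Y}f(Y)\,dY .$$

A prime denotes $\partial/\partial\omega$. Thus $Yf(Y)$ has moments $-f'$, and a convolution $*$ in $Y$ becomes a product.

Let $q_f$ be the quark plus antiquark distribution of flavor $f$, so that $\Sigma=\sum_fq_f$ and $F_2=\sum_fe_f^2q_f$. Thresholds are described by arbitrary weights $0\le\theta_f(t)\le1$, with $n(t)=\sum_f\theta_f\le4$. The leading-order equations are

$$\dot q_f=P_{qq}q_f+\theta_fD,\qquad \dot g=P_{gg}\,g+\frac{4m}{3\omega}\Sigma,\qquad D=\frac{m}{\omega+3}\,g, \tag{2}$$

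where $m=1+2/[(\omega+1)(\omega+2)]$ and

$$P_{qq}=-\sum_{k\ge1}\frac{a_k\,\omega}{k(\omega+k)},\qquad P_{gg}=\frac6\omega-\frac{11}2-\frac n3-\sum_{k\ge1}\frac{c_k\,\omega}{k(\omega+k)} . \tag{3}$$

The coefficients come from expanding the usual splitting functions as $zP_{qq}(z)=\sum a_kz^k$ and $zP_{gg}(z)=6+\sum c_kz^k$:

- $a_1=a_2=\frac43$, and $a_k=\frac83$ for $k\ge3$;
- $c_1=-6$, $c_2=12$, $c_3=0$, and $c_k=6$ for $k\ge4$.

The quantity $D$ is the rate of pair creation per flavor. It forms a closed system with $\Sigma$:

$$\dot\Sigma=P_{qq}\Sigma+nD,\qquad \dot D=P_{gg}D+b\,\Sigma,\qquad b=\frac{4m^2}{3\omega(\omega+3)} . \tag{4}$$

Up to a factor independent of $x$, $D$ is measurable. With $\rho=\alpha(Q^2)/2\pi$, Eq. (2) gives

$$\rho\Big(\sum_f\theta_fe_f^2\Big)D=S+\rho B,\qquad S=\frac{\partial F_2}{\partial\ln Q^2},\qquad B(Y)=\int_0^\infty du\sum_ka_ke^{-ku}\,[F_2(Y)-F_2(Y-u)] . \tag{5}$$

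This is the familiar relation between the slope of $F_2$ and the gluon [10].

We can now state the main result. *Let the input at $Q_0^2$ be any set of non-negative distributions of finite momentum, with $\delta$ functions allowed. Then at $Q^2$, for every $x$,*

$$\boxed{\;\Big[\ln\frac1x+5\tau\Big]D(x)\;\ge\;6\tau\int_x^1\frac{dz}{z}\,(1-z)\ln\frac1z\;D\Big(\frac xz\Big)\;} \tag{6}$$

The input $\delta(1-x)$ gives a single CQ. A general input gives a hadron with any CQ distribution and any inherent partons. The right side of (6) is $\tau\,\kappa*D$, with

$$\kappa(Y)=6Y(1-e^{-Y}),\qquad \kappa(\omega)=\frac6{\omega^2}-\frac6{(\omega+1)^2} .$$

The idea is visible in the valence sector. The valence distribution of a CQ is $v=e^{\tau P_{qq}}$, so $-v'=\tau(-P_{qq}')v$, which is Steutel's equation. For a hadron, $v=e^{\tau P_{qq}}v_0$, and the left side gains the moments of a non-negative function, $e^{\tau P_{qq}}(-v_0')$. The equation then becomes an inequality.

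The singlet sector is harder, because the kernels do not commute. A parton may spend part of the evolution as a quark, which radiates much less than a gluon. We compensate for this with an auxiliary distribution $W$.

Write $f\succeq0$ if $f(\omega)$, for $\omega>1$, is the Laplace transform of a non-negative measure on $Y\ge0$. By Bernstein's theorem [11] this means that $f$ is completely monotone. The property is preserved by sums, products, exponentiation and pointwise limits.

The propagators $\exp\int P_{qq}\,dt$ and $\exp\int P_{gg}\,dt$ are $\succeq0$. Indeed, $-\omega/[k(\omega+k)]=1/(\omega+k)-1/k$, and the only negative coefficient, $c_1$, occurs in the combination $6/\omega-6/(\omega+1)\succeq0$. Also $b\succeq0$ and $n\ge0$. Iterating in the off-diagonal terms gives the known positivity of the evolution [12]: *a solution of (4), with sources added, stays $\succeq0$ if its initial values and its sources are $\succeq0$.*

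Define $W$ by $\dot W=P_{qq}W+\Sigma$ and $W(0)=0$, so that $W\succeq0$. Put

$$K=\kappa-5,\qquad \Delta=P_{gg}-P_{qq},\qquad \beta=\frac1\omega+\frac1{\omega+3}+\frac{8}{(\omega+1)(\omega+2)(\omega+3)}\succeq0,$$

and consider

$$H_D=-D'-tKD-\beta bW,\qquad H_\Sigma=-\Sigma'-tK\Sigma+(K+P_{qq}')W . \tag{7}$$

We differentiate these in $t$, using (4) and the fact that $n$ does not depend on $\omega$. The result is

$$\dot H_\Sigma=P_{qq}H_\Sigma+nH_D+n\beta bW, \tag{8}$$

$$\dot H_D=P_{gg}H_D+bH_\Sigma+(-P_{gg}'-K)D+(-b'-\beta b)\Sigma+b\,(\beta\Delta-P_{qq}'-K)W . \tag{9}$$

This is the system (4) with sources. The initial values are $-D'$ and $-\Sigma'$, both $\succeq0$, and the source in (8) is $\succeq0$. The three coefficients of the sources in (9) are

$$-P_{gg}'-K=5+\sum_{k\ge2}\frac{c_k}{(\omega+k)^2}\succeq0, \tag{10}$$

$$-b'-\beta b=\frac{8m}{3}\,\frac{6+2/\omega}{(\omega+1)^2(\omega+2)^2(\omega+3)^2}\succeq0, \tag{11}$$

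$$b\,(\beta\Delta-P_{qq}'-K)=(\omega b)\,\frac{5+\beta\Delta-P_{qq}'-\kappa}{\omega}\succeq0 . \tag{12}$$

Eq. (10) follows directly from (3). Eq. (11) follows from $-b'/b=1/\omega+1/(\omega+3)-2m'/m$ and the identity

$$-m'-\frac{4m}{(\omega+1)(\omega+2)(\omega+3)}=\frac{6\omega+2}{(\omega+1)^2(\omega+2)^2(\omega+3)} .$$

In (12) we have $\omega b\succeq0$, and the second factor is shown to be $\succeq0$ in the Appendix.

Therefore $H_D\succeq0$, and at $t=\tau$,

$$-D'-\tau KD=H_D+\beta bW\succeq0 .$$

This is (6) for almost every $Y$. Now $D$ is the convolution of $g$ with a bounded right-continuous kernel, so it is right-continuous. Hence (6) holds for every $Y$, and the proof is complete.

Solving (6) for the evolution length gives

$$\tau\le\tau_*(x)\equiv\frac{Y\,D(Y)}{(\kappa*D)(Y)-5D(Y)}, \tag{13}$$

where we set $\tau_*=\infty$ if the denominator is not positive. The normalization of $D$ cancels, so $D$ may be replaced by $S+\rho B$. Only $F_2$ at momentum fractions $x$ and above enters.

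Let $w$ be the momentum fraction of the inherent partons at $Q_0^2$, their quarks and antiquarks carrying equal momentum. Since $P_{qq}(\omega=1)=-16/9$, the valence momentum at $Q^2$ is $V=(1-w)e^{-16\tau/9}$. Hence, for every $x$,

$$w\;\ge\;1-V\exp\Big[\frac{16}{9}\tau_*(x)\Big]. \tag{14}$$

These bounds are asymptotically exact. Call a nonzero input *soft* if its moments are bounded by a power of $1/\omega$ for $0<\omega\le1$. This includes a single CQ, any CQ distribution, and inherent partons that grow at most like a power of $\ln(1/x)$. *For every soft input and every $\tau>0$,*

$$\liminf_{x\to0}\tau_*(x)=\tau . \tag{15}$$

*The supremum over $x$ of the right side of (14) is therefore $w$ itself.*

To prove this, note that for $0<\omega\le1$ we have $P_{gg}\le6/\omega$, $P_{qq}\le0$ and $b\le2/\omega$. By (4), the combination $h=D+\Sigma/3$ obeys $\dot h\le(6/\omega+4/3)h$. For a soft input it follows that

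$$\limsup_{\omega\to0}\,\omega\ln D(\omega)\le6\tau . \tag{16}$$

This is the growth familiar from double asymptotic scaling [13].

Suppose now that $\tau_*\ge\tau_1>\tau$ for all $Y>Y_1$. Then (6) holds for those $Y$ with $\tau_1$ in place of $\tau$. Taking moments gives

$$-D'+5\tau_1D\ge\tau_1\kappa D-C,\qquad C=\tau_1\int_0^{Y_1}(\kappa*D)\,dY .$$

For $\omega\le1$ we have $D(\omega)\ge D(1)>0$ and $\kappa\ge6/\omega^2-6$. So $-(\ln D)'\ge6\tau_1/\omega^2-C_1$ for some constant $C_1$. Integrating from $\omega$ to 1 gives $\ln D(\omega)\ge6\tau_1/\omega-C_2$, which contradicts (16). Together with (13), this proves (15).

The same argument shows that the coefficient 6 in (6) cannot be raised, whatever constant replaces the 5. We do not claim that the 5 is optimal.

We turn to the data, at $Q^2=3\ \mathrm{GeV}^2$ and $x=5\times10^{-5}$, that is $Y=9.9$. For $x\le0.01$ we use the H1 fit of $F_2^p$ [14], and for $0.01\le x\le0.1$ the NMC fit [15]. The region $x>0.1$ is dropped from the convolution. Since $D\ge0$, this can only weaken the bound. With the inputs listed in the Appendix, Eq. (13) becomes

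$$\tau\le\frac{9.9\,(0.466+0.42\rho)}{17.2+12.7\rho-5\,(0.466+0.42\rho)}\le0.315\qquad\text{for }\alpha(3\ \mathrm{GeV}^2)\le0.5 . \tag{17}$$

The coupling at lower scales is arbitrary. There are two consequences.

First, a model with no inherent partons must have $V\ge e^{-0.56}\simeq0.57$ at this scale. Ref. [7] quotes $V=0.42(1)$ from the CT18 fit, and $V=0.49(2)$ as the prediction of its own valence-only model. Both are too small, and no change of wave function, thresholds or infrared coupling can repair this. The limit on $V$ comes from $F_2^p$ alone, so it is unaffected by doubts about the fitted valence momentum.

Second, with $V=0.42$, Eq. (14) gives

$$w\ge0.26 \tag{18}$$

at any scale where the distributions are non-negative. With $V=0.49$ it gives $w\ge0.14$. For comparison, the parameters of Ref. [3] give $\tau\simeq0.23$ with three flavors. This satisfies (17), but it leaves $V\simeq0.67$ if the CQ's carry all the initial momentum.

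The scope of these results should be made clear. Eqs. (6) and (13)–(15) are exact consequences of (2). They do not cover higher-order kernels, power corrections, gluon recombination, or the optional Pauli-blocking term of Ref. [7]. In perturbative order, Ref. [6] goes further than we do.

The numbers (17) and (18) use central values of published fits and are not a statistical analysis. The two fits differ by about 15% in $S$ where they meet. Raising $S$ at the lowest $x$ by 10%, with everything else fixed, gives $\tau\le0.35$ and $w\ge0.21$. Admitting a valence-only model with $V=0.51$ would take an increase of about 18%. Evolving a fitted gluon momentum back to zero gives a limit on $\tau$ of similar size, but (17) needs no such fit.

In conclusion, the need for inherent partons, found in Ref. [3] for one wave function and one starting scale, can be decided for all of them at once. Positivity alone forces the scaling violations of $F_2$ to obey Eq. (6). This bounds the evolution length, and the bound recovers the exact length as $x\to0$ for every soft input. With the measured proton structure function and the fitted valence momentum, about a quarter of the momentum or more lies outside the three constituent quarks.

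**Appendix**

Here we complete the proof of Eq. (12) and list the numerical inputs of Eq. (17).

We must show that $(5+\beta\Delta-P_{qq}'-\kappa)/\omega\succeq0$. Lowering $n$ adds a positive multiple of $\beta/\omega$, so it suffices to take $n=4$. We write $5=\frac{34}9+\frac{11}9$ and split the sums in (3) into $k\le3$ and $k\ge4$.

*Terms with $k\le3$.* Let $p=(\omega+1)(\omega+2)(\omega+3)$, and let the subscript 3 denote truncation of the sums. Then

$$\beta=\frac{2\omega^3+9\omega^2+21\omega+6}{\omega p},\qquad \Delta_3=\frac{-71\omega^4-306\omega^3-169\omega^2+450\omega+648}{18\,\omega p},$$

and $-P_{qq,3}'=\sum_{k\le3}a_k/(\omega+k)^2$. Multiplying out gives

$$\frac1\omega\Big(\frac{34}9+\beta\Delta_3-P_{qq,3}'-\kappa\Big)=\frac{N(\omega)}{18\,\omega^2p^2},$$

$$N=68\omega^7+674\omega^6+2789\omega^5+5713\omega^4+5423\omega^3+2457\omega^2+1032\omega+2052 .$$

This polynomial can be rearranged as

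$$\begin{aligned}N={}&2052+1032\,\omega+564\,\omega^2+8\,\omega^2(\omega+1)\\&+\omega^2(\omega+1)^2\big[\,203+309(\omega+2)+62(\omega+2)^2+68(\omega+2)^2(\omega+3)\,\big].\end{aligned}$$

After division by $\omega^2p^2$, each term is a positive number times a product of factors $1/(\omega+j)$ with $j\in\{0,1,2,3\}$. Each term is therefore $\succeq0$.

*Terms with $k\ge4$.* Here $c_k-a_k=\frac{10}3$, and the $k$-th contribution is

$$-\frac{10}{3}\,\frac{\beta}{k(\omega+k)}+\frac{8}{3}\,\frac1{\omega(\omega+k)^2} .$$

With $z=e^{-Y}$ we have $\beta(Y)=1+z^3+4z(1-z)^2\le2$, because $z^3\le z$ and $4z(1-z)\le1$. Put $s=kY$. As a function of $Y$, the contribution is at least

$$\frac1{k^2}\Big[-\frac{20}3(1-e^{-s})+\frac83(1-e^{-s}-se^{-s})\Big]=-\frac1{k^2}\Big[4(1-e^{-s})+\frac83se^{-s}\Big].$$

The last bracket is largest at $s=\frac52$, where it equals $4+\frac83e^{-5/2}<4.22$. Since $\sum_{k\ge4}k^{-2}<0.284$, the total exceeds $-1.2$. The remaining term $\frac{11}{9\omega}$ is the constant $\frac{11}9>1.2$ in $Y$ space, so the sum is positive. This proves (12).

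*Numerical inputs.* For $4.6\le Y\le9.9$ we take from H1 [14]

$$F_2=0.18\,e^{\lambda Y},\qquad \lambda=0.0481\ln\frac{Q^2}{(0.292\ \mathrm{GeV})^2}=0.171,\qquad S=0.0481\,YF_2 .$$

H1 determined this form of $\lambda$ for $Q^2\ge3.5\ \mathrm{GeV}^2$, and we use it at $3\ \mathrm{GeV}^2$. It also agrees within errors with their tabulated value at $2.5\ \mathrm{GeV}^2$. At $Y=9.9$ it gives $F_2=0.978$ and $S=0.466$. This range contributes to $\kappa*S$ the amount

$$6\,(0.0481)(0.978)\int_0^{5.3}u(1-e^{-u})(9.9-u)e^{-\lambda u}\,du=13.07 .$$

The NMC fit (Eq. (2) and Table 3 of Ref. [15]) gives, at $3\ \mathrm{GeV}^2$:

| $x$ | 0.01 | 0.02 | 0.05 | 0.1 |
|---|---|---|---|---|
| $F_2^p$ | 0.373 | 0.375 | 0.371 | 0.362 |
| $S$ | 0.075 | 0.064 | 0.044 | 0.025 |

For $2.3\le Y\le4.6$ we accordingly take as inputs $S\ge0.025+0.021(Y-2.3)$ and $B\ge0$. The second input expresses that $F_2$ is flat in this range and falls at larger $x$. This range adds at least $4.2$ to $\kappa*S$, for a total above $17.2$.

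To bound $B$ in the H1 range, we use that $0\le F_2(Y)\le F_2(4.6)=0.395$ for $Y<4.6$. Let $\phi=-P_{qq}(\omega=\lambda)=0.4215$. Eq. (5) then gives

$$B(Y)\ge\phi\,F_2(Y)\,(1-e^{4.6-Y}),\qquad B(9.9)\le F_2(9.9)\Big[\phi+\sum_k\frac{a_k}{k}e^{-5.3k}\Big]<0.42 .$$

The H1 range therefore contributes to $\kappa*B$ at least

$$6\phi\,(0.978)\int_0^{5.3}u(1-e^{-u})(1-e^{u-5.3})e^{-\lambda u}\,du>12.7 .$$
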